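\documentclass[a4paper,12pt]{article}
\usepackage[top=20mm,bottom=20mm,textwidth=165mm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{define}{Definition}[section]
\newtheorem{lemma}[define]{Lemma}
\newtheorem{proposition}[define]{Proposition}
\newtheorem{corollary}[define]{Corollary}
\newtheorem{theorem}[define]{Theorem}
\newtheorem{example}[define]{Example}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\slh}{\widehat{\mathfrak{sl}}(2)}
\newcommand{\hf}{\tfrac12}
\newcommand{\bG}{\bar G}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}

\title{Four-point BPS blocks of the small $N=4$ superconformal algebra}
\author{Claude}
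\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the sphere conformal blocks of four BPS primary fields for the small $N=4$ superconformal algebra, for every unitary central charge $6k$ and every unitary intermediate module. A long block is the product of a linear factor, a Virasoro block and an $\slh$ block of level $k-1$. A short block, in particular the vacuum block, is an explicit series of such products. For $k=1$ this proves the relation with $c=28$ Virasoro blocks proposed by Lin, Shao, Simmons-Duffin, Wang and Yin, on which their bootstrap of K3 sigma models rests. We also prove its $N=2$ analog.
\end{abstract}
\tableofcontents

\section{Introduction}

\paragraph{Superconformal blocks} The small $N=4$ algebra with central charge $6k$ is the symmetry of sigma models with hyperk\"ahler targets of dimension $4k$, such as K3 surfaces and the moduli spaces of the D1-D5 system. Its unitary Neveu-Schwarz modules have $k\in\Z_{>0}$ and are labelled by a conformal weight $h$ and a spin $j\in\frac12\Z_{\ge0}$. They are either \emph{long} ($h>j$, $2j\le k-1$) or \emph{short} ($h=j$, $2j\le k$), see \cite{ET}. Short modules are also called BPS.

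Let $\cG_{h,j}(x,z)$ be the block of four BPS primary fields of spins $\ell_1,\dots,\ell_4$ with intermediate module $(h,j)$. Here $z$ is the cross-ratio of the points and $x$ is the cross-ratio of the $\mathfrak{sl}(2)$ polarizations. We prove that for a long module
\begin{equation}\label{eq:intro}
\cG_{h,j}(x,z)=(x-z)\cdot \mathrm F(z)\cdot\Psi(x,z),
\end{equation}
where $\mathrm F$ is a Virasoro block with central charge $13+6(k+1)+\frac{6}{k+1}$ and $\Psi$ is an $\slh$ block of level $k-1$ with spins $\ell_i-\frac12$. Short blocks do not factorize in general. We express them as series in the right sides of \eqref{eq:intro}.

\paragraph{Motivations} The blocks are the input of the conformal bootstrap. For $k=1$, formula \eqref{eq:intro} is the Claim of \cite[Sec.~3]{LSSWY}. It was inferred there from correlators of the cigar model and tested on the first coefficients in $z$. An $N=2$ version was obtained in the same way in \cite{LSSWY,LSWY}. We are not aware of an earlier proof of either identity, or of a formula for the $N=4$ blocks with $k>1$, even a conjectural one. In the absence of such a formula one uses blocks of the finite-dimensional subalgebra $\mathfrak{psl}(2|2)$, as in \cite{KO}. This subalgebra accounts for the factor $x-z$ (see e.g.\ \cite{RRZ}), but not for the dependence on $k$. Formula \eqref{eq:intro} reduces that dependence to Zamolodchikov's recursion for $\mathrm F$ and the Knizhnik-Zamolodchikov equation for $\Psi$.

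\paragraph{Results and plan of the paper} In Section~\ref{sec:def} we fix notation and define the blocks through chain vectors. All blocks in this paper are formal series.

Section~\ref{sec:ghost} is auxiliary. It realizes the $N=4$ algebra on a product of a Virasoro module, an $\slh$ module and a ghost Fock space. This is a semi-infinite version of Kac modules \cite{Kac}. For $N=2$ the realization goes back to \cite{GS,BLNW}, and related ones appear in \cite{BLLS}. We claim no novelty for it, but we prove the properties that we use.

In Section~\ref{sec:long} we prove \eqref{eq:intro}, see Theorem~\ref{Th:long}. As in \cite[Sec.~4]{BFT}, the identity for blocks is obtained by writing a chain vector through Virasoro and $\slh$ chain vectors. In our case half of the supersymmetry constraints hold by construction, and the other half are forced by the ghost charge.

Section~\ref{sec:short} treats short blocks, see Theorem~\ref{Th:short}. At $h=j$ the right side of \eqref{eq:intro} is a combination of two short blocks, and we invert this relation. When $k$ is an integer and $\sum\ell_i\le k$, the inversion requires a deformation of the level.

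The $N=2$ identity is Theorem~\ref{Th:N2} in Section~\ref{sec:N2}.

\section{$N=4$ algebra and conformal blocks}\label{sec:def}

\subsection{Definition}
Fix $k\in\C$ with $\kappa=k+1\ne0$. The algebra $\g$ has even generators $L_n,J^0_n,J^\pm_n$ ($n\in\Z$), odd generators $G^\pm_r,\bG^\pm_r$ ($r\in\Z+\frac12$), and a central element which acts by $k$. The $L_n$ form the Virasoro algebra with central charge $6k$. The other nonzero brackets are
\begin{gather*}
[L_m,J^a_n]=-nJ^a_{m+n},\qquad [J^0_m,J^0_n]=\tfrac k2m\delta_{m+n,0},\qquad [J^0_m,J^\pm_n]=\pm J^\pm_{m+n},\\
[J^+_m,J^-_n]=2J^0_{m+n}+km\delta_{m+n,0},\\
[L_m,G^\pm_r]=(\tfrac m2-r)G^\pm_{m+r},\qquad [J^0_m,G^\pm_r]=\pm\hf G^\pm_{m+r},\qquad [J^\pm_m,G^\mp_r]=G^\pm_{m+r},
\end{gather*}
the last line with $\bG$ in place of $G$, and
\begin{equation}\label{eq:GG}
\begin{aligned}
\{G^\pm_r,\bG^\mp_s\}&=\pm\big(L_{r+s}+k(r^2-\tfrac14)\delta_{r+s,0}\big)+(r-s)J^0_{r+s},\\
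\{G^\pm_r,\bG^\pm_s\}&=\mp(r-s)J^\pm_{r+s}.
\end{aligned}
\end{equation}
We grade $\g=\g_{-1}\oplus\g_0\oplus\g_1$ by giving $G$ degree $-1$ and $\bG$ degree $1$, and call this degree the \emph{charge}. The associative algebra $U(\g)$ has the anti-involution
\[
\theta\colon\quad L_n\mapsto L_{-n},\quad J^0_n\mapsto J^0_{-n},\quad J^\pm_n\mapsto-J^\mp_{-n},\quad G^\pm_r\mapsto G^\mp_{-r},\quad \bG^\pm_r\mapsto-\bG^\mp_{-r}.
\]

\subsection{Highest weight modules}
The raising operators are the positive modes and $J^+_0$. Let $\cN_{h,j}$ be the irreducible module whose highest weight vector $v$ has $L_0=h$, spin $J^0_0=j$ and charge $0$. Put $\cS_j=\cN_{j,j}$. Submodules and subquotients are always graded by charge, and we ignore shifts of this grading in isomorphisms.

We write $\cL_j$ for the irreducible $\slh$ module of spin $j$ and level $k-1$. We write $\mathbb L_\Delta$ for the irreducible Virasoro module of weight $\Delta$ and central charge
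\[
c_\kappa=13+6\kappa+6\kappa^{-1}.
\]
All these modules carry nondegenerate symmetric $\theta$-contravariant forms with $\langle v,v\rangle=1$. By the Kac determinant formula, $\mathbb L_\Delta$ is a Verma module unless
\begin{equation}\label{eq:Kac}
\Delta=\Delta_{m,n}=\frac{(\kappa+1)^2-(m+n\kappa)^2}{4\kappa}\quad\text{for some }m,n\in\Z_{>0}.
\end{equation}

\begin{define}
The weight $(h,j)$ and the module $\cN_{h,j}$ are \emph{typical} if
\[
\varphi_r=h-j+(r-\hf)\big(\kappa(r+\hf)-2j-1\big)\ne0\quad\text{for all }r\in\Z+\hf .
\]
\end{define}
The $\varphi_r$ are the odd factors of the determinant formula in \cite{KR}.

\begin{lemma}\label{Lem:typ}
Let $h>j\ge0$. Assume that $k\in\Z_{>0}$ and $2j\le k$, or that $k\notin\Q$ and $h,j\in\Q$. Then $(h,j)$ is typical.
\end{lemma}
\begin{proof}
In the first case $\varphi_r\ge h-j$. In the second case $\varphi_{\pm1/2}>0$, and the other $\varphi_r$ are not rational.
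\end{proof}

For a module $X$ let $X^0=\ker(L_0-J^0_0)$. The subalgebra $\mathfrak s\simeq\mathfrak{sl}(2)$ with basis $J^-_1$, $k-2J^0_0$, $J^+_{-1}$ acts on $X^0$. The lowering operators $J^+_{-1},G^+_{-1/2},\bG^+_{-1/2}$ preserve $L_0-J^0_0$, and all the others increase it. In $\cS_j$ the vectors $G^+_{-1/2}v$ and $\bG^+_{-1/2}v$ are singular by \eqref{eq:GG}, so they vanish. Hence $\cS_j^0$ is spanned by the vectors $(J^+_{-1})^nv$.

\subsection{Vertex operators and chain vectors}
A BPS primary field $\mathcal O=\mathcal O_\ell(x,z)$ of spin $\ell$ satisfies
\begin{gather*}
[L_n,\mathcal O]=z^n(z\partial_z+(n+1)\ell)\mathcal O,\qquad [J^-_n,\mathcal O]=z^n\partial_x\mathcal O,\\
[J^0_n,\mathcal O]=z^n(\ell-x\partial_x)\mathcal O,\qquad [J^+_n,\mathcal O]=z^n(2\ell x-x^2\partial_x)\mathcal O.
\end{gather*}
It supercommutes with $G^\pm_{r+1}-zG^\pm_r$ (it is primary) and with $G^+_r+xG^-_r$ (it is BPS), and likewise for $\bG$.

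Let $\overline X$ denote the product of the weight spaces of $X$. Apply $\mathcal O_{\ell_2}(x,z)$ to the highest weight vector of $\cS_{\ell_1}$. The result has the form $z^{L_0-\ell_1-\ell_2}x^{\ell_1+\ell_2-J^0_0}W$, where $W$ does not depend on $x,z$. With $h_i=\ell_i$, the relations above give for $n\ge1$ and $r\ge\frac12$
\begin{gather}
(L_n-L_0)W=(nh_2-h_1)W,\label{eq:V}\\
\begin{gathered}
(J^0_n-J^0_0)W=-\ell_1W,\qquad (J^+_{n-1}-J^0_0)W=(\ell_2-\ell_1)W,\\
(J^-_n+J^0_0)W=(\ell_1+\ell_2)W,
\end{gathered}\label{eq:A}\\
(G^\pm_r\mp G^+_{-1/2})W=0,\label{eq:O}\\
(\bG^\pm_r\mp\bG^+_{-1/2})W=0.\label{eq:Obar}
\end{gather}

\begin{define}
A \emph{chain vector} of type $(\ell_1,\ell_2)$ in $\overline{\cN_{h,j}}$ is a solution of \eqref{eq:V}--\eqref{eq:Obar} with $h_i=\ell_i$ and $\langle v,W\rangle=1$. Chain vectors of type $(h_1,h_2)$ in $\overline{\mathbb L_\Delta}$ and of type $(\ell_1,\ell_2)$ in $\overline{\cL_j}$ are defined in the same way by \eqref{eq:V} and by \eqref{eq:A} respectively.
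\end{define}
Note that the types of solutions of \eqref{eq:V} and \eqref{eq:A} add under tensor product. The next lemma is an algebraic form of the contour argument in \cite[Sec.~2]{LSSWY}.

\begin{lemma}\label{Lem:unique}
For each monomial $u\in U(\g)$ there is a polynomial $P_u\in\Q[k,h,j,\ell_1,\ell_2]$ such that $\langle uv,W\rangle=P_u\langle v,W\rangle$ for every solution $W\in\overline{\cN_{h,j}}$ of \eqref{eq:V}--\eqref{eq:Obar} with $h_i=\ell_i$. In particular, $W$ is determined by $\langle v,W\rangle$. The same uniqueness holds for $\mathbb L_\Delta$ and $\cL_j$.
\end{lemma}
\begin{proof}
The lowering operators, the Cartan elements and the operators on the left sides of \eqref{eq:V}--\eqref{eq:Obar} form a basis of $\g$. Expand $\theta(u)$ in Poincar\'e-Birkhoff-Witt monomials in this order. In $\langle v,\theta(u)W\rangle$ every factor then acts by a scalar, either to the left or to the right.
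\end{proof}

The following facts are standard, cf.\ \cite{AY}. We recall their proof in Appendix~\ref{app}.

\begin{proposition}\label{Prop:bos}
(a) If $\mathbb L_\Delta$ is a Verma module, it has chain vectors of all types.

(b) Let $2j\in\Z_{\ge0}$. For $k\notin\Q$, the module $\cL_j$ has a chain vector of type $(j_1,j_2)$ if and only if $j_1-j_2\in\{-j,-j+1,\dots,j\}$. For $k\in\Z_{>0}$ and $2j\le k-1$, one has to add the condition $j_1+j_2\in\{j,j+1,\dots,k-1-j\}$.

(c) For any $j$, a chain vector of type $(j_1,j_2)$ in $\overline{\cL_j}$ satisfies \eqref{eq:V} for the Sugawara operators, with $h_i=j_i(j_i+1)/\kappa$.
\end{proposition}

\subsection{Conformal blocks}
The relations satisfied by $\mathcal O_{\ell_3}(1,1)$ are invariant under $\theta$. So its matrix elements with the highest weight vector of $\cS_{\ell_4}$ are given by pairing with a chain vector of type $(\ell_4,\ell_3)$.

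\begin{define}
If $\cN_{h,j}$ has chain vectors $W_{12}$, $W_{43}$ of types $(\ell_1,\ell_2)$, $(\ell_4,\ell_3)$, its four-point block is
\[
\cG_{h,j}(x,z)=\big\langle W_{43},\,z^{L_0-\ell_1-\ell_2}x^{\ell_1+\ell_2-J^0_0}\,W_{12}\big\rangle .
\]
\end{define}
The blocks of $\mathbb L_\Delta$ and $\cL_j$ are defined likewise:
\begin{align*}
\mathrm F(\vec\Delta,\Delta;z)&=\big\langle W_{43},\,z^{L_0-\Delta_1-\Delta_2}\,W_{12}\big\rangle,\\
\Psi(\vec\jmath,j;x,z)&=\big\langle W_{43},\,z^{L_0-(j_1(j_1+1)+j_2(j_2+1))/\kappa}\,x^{j_1+j_2-J^0_0}\,W_{12}\big\rangle .
\end{align*}

\section{Ghost realization}\label{sec:ghost}

\subsection{Fock module}
Consider fermions $b^\pm_r,\psi^\pm_r$ ($r\in\Z+\frac12$) whose only nonzero anticommutators are $\{b^\pm_r,\psi^\mp_s\}=\delta_{r+s,0}$. Let $\F$ be the Fock module generated by a vector $\omega_0$ killed by the positive modes. The operators
\begin{gather*}
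J^\pm_n=\sum_rb^\pm_{n-r}\psi^\pm_r,\qquad J^0_n=\hf\sum_r:\!b^+_{n-r}\psi^-_r-b^-_{n-r}\psi^+_r\!:,\\
L_n=\sum_r(\tfrac n2+r):\!b^+_{n-r}\psi^-_r+b^-_{n-r}\psi^+_r\!:-\,\delta_{n,0}
\end{gather*}
are the usual currents of two ghost systems of weights $(\frac32,-\frac12)$. They satisfy the relations of $\g_0$ with level $1$ and central charge $-22$, and the action of $\slh$ is integrable. Their brackets with $b^\pm_r$ are those of $\g_0$ with $G^\pm_r$.

We equip $\F$ with the form such that $\langle\omega_0,\omega_0\rangle=1$ and the adjoints of $b^\pm_r,\psi^\pm_r$ are $b^\mp_{-r},\psi^\mp_{-r}$. It is nondegenerate and $\theta$-contravariant for $L$ and $J$. Give $b$ charge $-1$ and $\psi$ charge $1$. The form pairs opposite charges.

For $n\in\Z$ let $\omega_n$ be a nonzero vector killed by $b^\pm_r$ for $r>n$ and by $\psi^\pm_r$ for $r>-n$. It has charge $2n$. On vectors of charge $g$ we have
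\begin{equation}\label{eq:energy}
L_0\ge g^2/4-1,
\end{equation}
with equality only on the lines $\C\omega_n$. Hence $\omega_n$ is killed by $L_m$ for $m>0$ and by $J^a_m$ for $m\ge0$.

\subsection{The module $K_{h,j}$}
Put
\begin{equation}\label{eq:K}
K=K_{h,j}=Y\otimes\F,\qquad Y=\mathbb L_\Delta\otimes\cL_j,\qquad \Delta=h+1-\frac{j(j+1)}\kappa .
\end{equation}
Let $L_n$ and $J^a_n$ act diagonally, with the Sugawara action on $\cL_j$, and let $G^\pm_r=b^\pm_r$. The level is $k$ and the central charge is $c_\kappa+(3-6/\kappa)-22=6k$. So $K$ is a module over $\g_{-1}\oplus\g_0$. Let $y_0\in Y$ be the highest weight vector and put $v_n=y_0\otimes\omega_n$. Let $Y_{\le d}$ be the span of the descendants of $y_0$ of $L_0$-degree at most $d$.

\begin{lemma}\label{Lem:rigid}
(a) A vector of $K$ killed by all $b^\pm_r$ with $r>n$ lies in $Y\otimes U(\g_{-1})\omega_n$. Thus its charge is at most $2n$, with equality only in $Y\otimes\omega_n$.

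(b) An operator $T$ on $K$ of positive charge which supercommutes with all $b^\pm_r$ is zero.
\end{lemma}
\begin{proof}
The space $\F$ is freely generated from $\omega_n$ by $b_r$ ($r<n$) and $\psi_{-r}$ ($r>n$). The $b_r$ with $r>n$ act as derivatives in the latter variables, which gives (a). By (a), $T$ kills every $Y\otimes\omega_n$. Since $\F=\bigcup_nU(\g_{-1})\omega_n$, we get (b).
\end{proof}

\begin{proposition}\label{Prop:ext}
The action on $K$ extends to $\g$, with $\bG$ of charge $1$. The product form on $K$ is $\theta$-contravariant.
\end{proposition}
\begin{proof}
Fix $\bG=\bG^\pm_s$. For $y\in Y_{\le d}$, $n>d-s$ and $u\in U(\g_{-1})$ put
\[
\bG\,u\,(y\otimes\omega_n)=[\bG,u]\,(y\otimes\omega_n).
\]
The supercommutator is computed in $U(\g)$ and lies in $U(\g_{-1}\oplus\g_0)$. If $r>n$, both $G^\pm_r$ and $\{\bG,G^\pm_r\}$ kill $y\otimes\omega_n$. So the right side depends on $u$ only through $u\omega_n$.

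Next, $\omega_n$ is proportional to $G^+_rG^-_r\omega_{n+1}$ with $r=n+\frac12$. The element $[\bG,G^+_rG^-_r]$ is a combination of terms $G_r\{\bG,G_r\}$ and $G_{2r+s}$, all of which kill $y\otimes\omega_{n+1}$. So the definition does not depend on $n$.

Relations \eqref{eq:GG} hold by construction. For $a\in\g_0$, consider the difference of the two sides of the relation for $[a,\bG]$. It has charge $1$, and by the Jacobi identity in $\g$ it anticommutes with all $G^\pm_r$. By Lemma~\ref{Lem:rigid}(b) it is zero. The same argument then gives $\{\bG,\bG'\}=0$. It also applies to the difference between $\theta(\bG)$ and the adjoint of $\bG$.
\end{proof}

\subsection{Submodules}
\begin{proposition}\label{Prop:sub}
(a) There is a simple submodule $N\subset K_{h,j}$ contained in every nonzero submodule. It contains $v_{-n}$ for all large $n$.

(b) If $(h,j)$ is typical, then $K_{h,j}\simeq\cN_{h,j}$.

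(c) If $h=j$ and $2j+1\notin\kappa\Z$, then $N\simeq\cS_{j+1/2}$, with highest weight vector $G^+_{-1/2}v_0$.

(d) No simple subquotient of $K_{h,j}/N$ is typical.
\end{proposition}
\begin{proof}
For large $n$, a given nonzero vector is a polynomial in the $\psi$'s applied to $Y\otimes\omega_{-n}$. A suitable monomial in the $b$'s maps it to some $y\otimes\omega_{-n}\ne0$. Since $Y$ is irreducible, even raising operators then produce $v_{-n}$.

Let $n\ge0$ and $r=n+\frac12$. By \eqref{eq:energy} we have $\bG^\pm_rv_{-n}=0$, so \eqref{eq:GG} gives
\begin{equation}\label{eq:descent}
\begin{gathered}
\bG^-_rG^+_{-r}v_{-n}=\varphi_rv_{-n},\qquad \bG^+_rG^+_{-r}v_{-n}=0,\\
\bG^+_rG^-_{-r}G^+_{-r}v_{-n}=-\varphi_{-r}G^+_{-r}v_{-n}.
\end{gathered}
\end{equation}
Here $G^-_{-r}G^+_{-r}v_{-n}$ is a nonzero multiple of $v_{-n-1}$. At most two of the $\varphi_r$ vanish, so all $v_{-n}$ with large $n$ generate the same submodule $N$. This proves (a).

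In case (b), \eqref{eq:descent} gives $v_0\in N$. If $N\ne K$, then $N^\perp\ne0$, hence $N\subset N^\perp$. This contradicts $\langle v_0,v_0\rangle=1$. In case (c) only $\varphi_{1/2}$ vanishes, so $G^+_{-1/2}v_0$ lies in $N$ and is singular.

For (d), define the \emph{excess} of a homogeneous vector of charge $g$ as $L_0-h-g^2/4$. It is nonnegative by \eqref{eq:energy}. We claim that for fixed $d$ and large $n$, all vectors of charge $-2n$ and excess at most $d$ lie in $N$. The ghost part of such a vector is a combination of monomials
\begin{equation}\label{eq:mon}
b_{-r_1}\cdots b_{-r_p}\psi_{s_1}\cdots\psi_{s_p}\omega_{-n},\qquad n-d<s_i<n<r_i<n+d .
\end{equation}
These lie in $U(\g_{-1})\omega_{-n+d}$. So it suffices to show that $Y_{\le d}\otimes\omega_{-m-d}\subset N$ whenever $v_{-m}\in N$. Let $a$ be a monomial of degree at most $d$ in the even lowering operators. Then $av_{-m}$ equals $ay_0\otimes\omega_{-m}$ plus terms with ghost part \eqref{eq:mon}, where $n=m$ and $p\ge1$. The product of all $b^\pm_{-r}$ with $m<r<m+d$ kills these terms and leaves a nonzero multiple of $ay_0\otimes\omega_{-m-d}$. The claim follows.

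Suppose that a typical $\cN_{h',j'}$ occurs in $K/N$, with highest weight vector of charge $g$. By (b), for every $n\in\Z$ it has a nonzero vector of charge $g-2n$ and weight $h'+n^2$. Its excess is $h'-h-g^2/4+ng$, and nonnegativity forces $g=0$. The excess is then constant, which contradicts the claim.
\end{proof}

\section{Long blocks}\label{sec:long}

\subsection{Main theorem}
For $\ell_1,\dots,\ell_4\in\C$ put
\[
j_i=\ell_i-\hf,\qquad \Delta_i=\ell_i+\hf-\frac{j_i(j_i+1)}\kappa,
\]
and let $\Delta$ be as in \eqref{eq:K}.

\begin{theorem}\label{Th:long}
Let $k\ne-1$ and let $(h,j)$ be typical. The block $\cG_{h,j}$ exists if and only if both blocks $\mathrm F(\vec\Delta,\Delta;z)$ and $\Psi(\vec\jmath,j;x,z)$ exist. In this case
\begin{equation}\label{eq:long}
\cG_{h,j}(x,z)=(x-z)\,\mathrm F(\vec\Delta,\Delta;z)\,\Psi(\vec\jmath,j;x,z).
\end{equation}
\end{theorem}
\begin{proof}
We use two statements proved in Section~\ref{ssec:chain}. By Proposition~\ref{Prop:sub}(b) we can identify $\cN_{h,j}$ with $K_{h,j}$, together with the forms. By Proposition~\ref{Prop:chain}, the chain vectors are exactly the products of a Virasoro chain vector, an $\slh$ chain vector and a fixed ghost vector $\Omega$. Hence the block is a product of three pairings. The third one equals $x-z$ by Lemma~\ref{Lem:Omega}.
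\end{proof}

A unitary long module is typical by Lemma~\ref{Lem:typ}. It has $\Delta>0$, so $\mathbb L_\Delta$ is a Verma module by \eqref{eq:Kac}. Proposition~\ref{Prop:bos} now gives the following.

\begin{corollary}
For a unitary long module the block exists if and only if
\[
j-|\ell_a-\ell_b|\in\Z_{\ge0},\qquad j\le\min(\ell_a+\ell_b-1,\;k-\ell_a-\ell_b)
\]
for $(a,b)=(1,2)$ and $(3,4)$, where $\ell_i\in\frac12\Z_{>0}$. It is then given by \eqref{eq:long}.
\end{corollary}

\begin{example}
Let $k=1$, $\ell_i=\frac12$, $j=0$ and $h>0$. Then $\Psi=1$, $c_\kappa=28$ and
\[
\cG_{h,0}(x,z)=(x-z)\,\mathrm F\big((1,1,1,1),h+1;z\big).
\]
The chiral-antichiral block of \cite{LSSWY} has equal polarizations at $z$ and $1$, so it is the value at $x=1$. This proves the Claim of that paper, see \cite[(3.1), (3.2)]{LSSWY}.
\end{example}

\subsection{Factorization of chain vectors}\label{ssec:chain}
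Define
\[
\Omega=\sum_r(\psi^-_r-\psi^+_r)\,b^+_{-1/2}\omega_0=\omega_0+\sum_{r<0}(\psi^-_r-\psi^+_r)\,b^+_{-1/2}\omega_0\in\overline\F .
\]

\begin{lemma}\label{Lem:Omega}
The vector $\Omega$ satisfies \eqref{eq:V} with $h_1=h_2=-\frac12$, \eqref{eq:A} with $\ell_1=\ell_2=\frac12$, and \eqref{eq:O}. Moreover, $\langle\Omega,z^{L_0+1}x^{1-J^0_0}\Omega\rangle=x-z$.
\end{lemma}
\begin{proof}
The vector $b^+_{-1/2}\omega_0$ has $L_0=-\frac12$ and spin $\frac12$. It is killed by the even raising operators, by $b^+_{-1/2}$ and by $b^\pm_r$ with $r>0$. For $\gamma=\sum_r(\psi^-_r-\psi^+_r)$ we have
\[
[L_n-L_0,\gamma]=-\tfrac n2\gamma,\quad [J^0_n-J^0_0,\gamma]=0,\quad [J^\pm_n\mp J^0_0,\gamma]=\hf\gamma,\quad \{b^\pm_r,\gamma\}=\pm1 .
\]
This gives the relations. The adjoint of $b^+_{-1/2}$ is $b^-_{1/2}$, which contracts only with $\psi^+_{-1/2}$. So only two terms of $\Omega$ contribute to the pairing: $\omega_0$ and $-\psi^+_{-1/2}b^+_{-1/2}\omega_0=J^+_{-1}\omega_0$. Their squares are $1$ and $-1$.
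\end{proof}

\begin{proposition}\label{Prop:chain}
Let $W'\in\overline{\mathbb L_\Delta}$ and $W''\in\overline{\cL_j}$ be chain vectors of types $(\Delta_1,\Delta_2)$ and $(j_1,j_2)$. Then, for any $(h,j)$, the vector
\begin{equation}\label{eq:product}
W=W'\otimes W''\otimes\Omega\in\overline{K_{h,j}}
\end{equation}
satisfies \eqref{eq:V}--\eqref{eq:Obar} with $h_i=\ell_i$. If $(h,j)$ is typical, every chain vector has this form.
\end{proposition}
\begin{proof}
Relations \eqref{eq:V}--\eqref{eq:O} follow from Lemma~\ref{Lem:Omega}, Proposition~\ref{Prop:bos}(c) and the additivity of types. Consider the operators
\[
Q=G^+_r+G^-_{r'},\qquad \bar Q=\bG^+_s+\bG^-_{s'},\qquad r,s\ge-\hf,\quad r',s'\ge\hf .
\]
Relations \eqref{eq:O} and \eqref{eq:Obar} say that $W$ is killed by all $Q$ and by all $\bar Q$ respectively.

\textbf{Step 1.} We show that $\{Q,\bar Q\}W=0$. The central terms in \eqref{eq:GG} vanish in this range, and
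\begin{multline*}
\{Q,\bar Q\}=\big(L_{r+s'}+(r-s')J^0_{r+s'}\big)-\big(L_{r'+s}+(s-r')J^0_{r'+s}\big)\\
-(r-s)J^+_{r+s}+(r'-s')J^-_{r'+s'} .
\end{multline*}
Put $D=J^0_0-\ell_1$. By \eqref{eq:V} and \eqref{eq:A}, the first bracket acts on $W$ as
\[
L_0-\ell_1+(r+s')\ell_2+(r-s')D .
\]
This remains true for $r+s'=0$, when $r-s'=-1$. The second bracket is analogous. The operators $J^\pm$ act as $\ell_2\pm D$, except for $J^+_{-1}$, which comes with coefficient zero. In the sum all terms cancel.

\textbf{Step 2.} By Step 1, the vector $\bar QW$ satisfies \eqref{eq:O}. For any solution of \eqref{eq:O}, the component with the lowest $L_0$ is killed by all $b^\pm_r$ with $r>0$. By Lemma~\ref{Lem:rigid}(a) its charge is at most $0$. But $\bar QW$ has charge $1$. Hence $\bar QW=0$.

\textbf{Step 3.} Conversely, let $(h,j)$ be typical and let $W$ be a chain vector. The relations are homogeneous in charge, so $W$ has charge $0$ by Lemma~\ref{Lem:unique}. Let $W_Y\otimes\omega_0$ be its component along $\omega_0$. The difference $W-W_Y\otimes\Omega$ has charge $0$, satisfies \eqref{eq:O} and has no component along $\omega_0$. Applying Lemma~\ref{Lem:rigid}(a) to its lowest component, we see that it is zero.

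It follows that $W_Y$ satisfies \eqref{eq:A} with type $(j_1,j_2)$. By Lemma~\ref{Lem:unique} for $\cL_j$ we get $W_Y=W'\otimes W''$, where $W''$ is a chain vector. Subtracting the Sugawara and ghost parts from \eqref{eq:V} shows that $W'$ is a chain vector of type $(\Delta_1,\Delta_2)$.
\end{proof}

\section{Short blocks}\label{sec:short}

\subsection{Formula for the blocks}
In this section $\ell_i\in\frac12\Z_{>0}$. We put $A=\ell_1+\ell_2$, $B=\ell_3+\ell_4$ and assume that
\begin{equation}\label{eq:low}
j-|\ell_1-\ell_2|\in\Z_{\ge0},\qquad j-|\ell_3-\ell_4|\in\Z_{\ge0}.
\end{equation}
Denote the right side of \eqref{eq:long} at $h=j$ by
\[
\cB_j(x,z)=(x-z)\,\mathrm F\Big(\vec\Delta,\frac{(j+1)(\kappa-j)}\kappa;z\Big)\,\Psi(\vec\jmath,j;x,z).
\]

\begin{theorem}\label{Th:short}
(a) For $k\notin\Q$ the block of $\cS_j$ exists and equals
\begin{equation}\label{eq:short}
\cG_{j,j}=\sum_{n\ge0}\ \prod_{i=j}^{j+n-1}\frac{(k-i-A)(k-i-B)}{(k-2i)(k-2i-1)}\;\cB_{j+n}.
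\end{equation}
Only finitely many terms contribute to each power of $z$.

Now let $k\in\Z_{>0}$ and $j\le\min(A,B,k-A,k-B)$. Then the block of $\cS_j$ exists, and:

(b) If $A+B>k$, it is given by \eqref{eq:short} with the sum restricted to $n\le k-j-\max(A,B)$.

(c) If $A+B\le k$, each coefficient of the series \eqref{eq:short}, as a rational function of the level, is regular at $k$. Its value there is the corresponding coefficient of $\cG_{j,j}$.
\end{theorem}

This covers all unitary short blocks. Indeed, $(J^-_0)^{2j+1}v=(J^+_{-1})^{k-2j+1}v=0$ in a unitary module $\cS_j$. By the computation \eqref{eq:products}, the conditions on $j$ are then necessary for the chain vectors to exist.

\begin{example}
Take $\ell_i=\frac12$ and $j=0$. For $k=1$, part (b) says that the vacuum block is $\cB_0$, as stated in \cite{LSSWY}. For general $k$ the first three terms of \eqref{eq:short} give
\[
\cG_{0,0}=\frac xz-\frac{2-x}{2k}+\Big(\frac{2(k+2)\,x}{3k(2k+3)}-\frac1{2k}\Big)z+O(z^2).
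\]
The poles of the separate terms at $k=\pm3$ cancel. The result agrees with a direct computation in the vacuum module up to weight $2$.
\end{example}

\subsection{Decomposition at $h=j$}
Let $2j\in\Z_{\ge0}$. Assume that $k\notin\Q$, or that $k\in\Z_{>0}$ and $2j\le k-1$. Put $K_j=K_{j,j}$ and $p=k-1-2j$. The Virasoro weight of $K_j$ is $\Delta_{2j+1,-1}$, which is positive in the integer case. So $\mathbb L_\Delta$ is a Verma module in both cases. Proposition~\ref{Prop:sub}(c) applies, and in particular $N\subset N^\perp$.

For unitary characters, the decomposition below is known from \cite{ET}. We need it together with the forms and the chain vectors.

\begin{proposition}\label{Prop:thr}
We have $N\simeq K_j/N^\perp\simeq\cS_{j+1/2}$ and an orthogonal decomposition
\[
N^\perp/N=\cS_j\oplus\cS_{j+1}.
\]
The highest weight vectors are $v_0$ and a vector $v'$ with $\langle v',v'\rangle=-\frac1{p(p+1)}$. A vector \eqref{eq:product} lies in $\overline{N^\perp}$. Its two projections are solutions of \eqref{eq:V}--\eqref{eq:Obar} with leading terms $v_0$ and $(k-j-A)v'$. If $p=0$, the second summand is absent.
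\end{proposition}
\begin{proof}
\textbf{Step 1.} The module $K_j/N^\perp$ is dual to $N$. So it is $\cS_{j+1/2}$, with highest weight vector of charge $1$. The vector \eqref{eq:product} has charge $0$, so its image there vanishes by Lemma~\ref{Lem:unique}.

Put $H=N^\perp/N$ and let $\cN_{h',j'}$ be a simple subquotient of $H$. Then $h'\ge j'$. Also $2j'\in\Z_{\ge0}$, because the $L_0$-eigenspaces are finite-dimensional. For integer $k$ we have $2j'\le k$, because $K_j$ is integrable over $\slh$. By Proposition~\ref{Prop:sub}(d) and Lemma~\ref{Lem:typ}, $h'=j'$. Therefore
\begin{equation}\label{eq:detect}
X^0\ne0\quad\text{for every nonzero subquotient $X$ of $H$.}
\end{equation}

\textbf{Step 2.} Let $V$ be the span of the vectors $(J^+_{-1})^ny_0$. It is the irreducible $\mathfrak{sl}(2)$ module of highest weight $p$. The space $K_j^0$ is the tensor product of $V$ with the span of
\[
b^+_{-1/2}\omega_0,\qquad \omega_0,\qquad J^+_{-1}\omega_0,\qquad \psi^+_{-1/2}\omega_0 .
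\]
Its part of charge $-1$ is $N^0$. Hence $H^0$ is its part of charge $0$, which is $V\otimes\C^2$ as an $\mathfrak s$-module. This is the sum of irreducible modules of highest weights $p+1$ and $p-1$, the second being absent for $p=0$. With $e_1=J^+_{-1}y_0\otimes\omega_0$ and $e_2=y_0\otimes J^+_{-1}\omega_0$, the highest weight vectors are
\[
v_0,\qquad v'=\frac{pe_2-e_1}{p(p+1)} .
\]
The odd generators which preserve $L_0-J^0_0$ change the charge, so they kill $H^0$. Thus $v_0$ and $v'$ are singular in $H$, and each generates a submodule $X$ with $X^0$ irreducible over $\mathfrak s$. By \eqref{eq:detect} these submodules are simple and span $H$. They are orthogonal, since the second one has no vectors of weight $L_0=j$.

\textbf{Step 3.} The vectors $e_1,e_2$ are orthogonal, with squares $-p$ and $-1$. This gives $\langle v',v'\rangle$. By the relation for $J^-_1$ in \eqref{eq:A}, the component of \eqref{eq:product} of weight $(j+1,j+1)$ is
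\[
\frac{A-1-j}p\,e_1+e_2=\frac{A-j}{p+1}\,J^+_{-1}v_0+(k-j-A)\,v' .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:short}(a),(b)]
Suppose that $\cB_j$ exists. It is the pairing of two vectors \eqref{eq:product}, and this pairing can be computed in $N^\perp/N$. We get
\begin{equation}\label{eq:two}
\cB_j=\cG_{j,j}-\frac{(k-j-A)(k-j-B)}{(k-2j)(k-2j-1)}\,\cG_{j+1,j+1}.
\end{equation}
The last term is absent if $p=0$. By Lemma~\ref{Lem:unique} it is also absent if the numerator vanishes.

In case (a) all $\cB_{j+n}$ exist by Proposition~\ref{Prop:bos}. Since $\cG_{j+n,j+n}=O(z^{j+n-A})$, iterating \eqref{eq:two} gives \eqref{eq:short}.

In case (b) assume, say, that $A\le B$. By \eqref{eq:low}, $A\equiv B\equiv j$ modulo $\Z$, so $k-B\le A-1$. For $i=j,j+1,\dots,k-B$ we then have
\[
i\le A-1\le B-1\le k-1-i .
\]
So $2i\le k-1$, the series $\cB_i$ exists, and \eqref{eq:two} holds with $i$ in place of $j$. For $i=k-B$ its last term is absent, and the iteration stops.
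\end{proof}

\subsection{Deformation of the level}
\begin{proof}[Proof of Theorem~\ref{Th:short}(c)]
The form is symmetric, so we may assume $A\le B$. Then $j\le A\le k/2$.

Take a transcendental number $t$. Let $R\subset\C$ be the localization of $\Q[t]$ at the ideal $(t-k)$. In the module $\cS_j$ of level $t$, let $\Lambda$ be the $R$-span of the vectors $uv$, where $u$ runs over monomials. Since $\cS_j$ is defined over $\Q(t)$, the weight spaces of $\Lambda$ are free, and their ranks are the weight multiplicities of $\cS_j$. Setting $t=k$ in $\Lambda$ and extending scalars to $\C$, we get a highest weight module $X$ of level $k$ with the same character. Its irreducible quotient is $\cS_j$ of level $k$.

\textbf{Step 1.} We show that a singular vector of $X$ of spin at most $k/2$ is a multiple of $v$.

Put $i=j$ if $2j<k$, and $i=j-\frac12$ if $2j=k$. At level $t-1$ the module $\cL_i$ is the Weyl module, induced from the finite-dimensional representation of spin $i$. At level $k-1$ this Weyl module has exactly two composition factors, $\cL_i$ and $\cL_{k-i}$, see \cite{M}. The weight $(i+1)(k+1-i)/(k+1)$ is invariant under $i\mapsto k-i$. Hence
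\[
\operatorname{ch}K_i\big|_{\text{level }t}=\big(\operatorname{ch}K_{i,i}+\operatorname{ch}K_{k-i,k-i}\big)\big|_{\text{level }k}.
\]
By Proposition~\ref{Prop:thr}, the left side is the sum of the characters of four short modules of level $t$, and $\cS_j$ is among them. Each of these is the character of a module of level $k$, constructed like $X$. Characters determine composition factors. So every composition factor of $X$ occurs in $K_{i,i}$ or $K_{k-i,k-i}$, and by Proposition~\ref{Prop:sub}(c),(d) it is not typical.

A singular vector of $X$ has weight $(h',j')$ with $h'\ge j'\ge0$. If $2j'\le k$, Lemma~\ref{Lem:typ} now gives $h'=j'$. So the vector is a multiple of some $(J^+_{-1})^nv$. It is killed by $J^-_1$ only if $n=0$ or $n=k-2j+1$. In the second case its spin is $k+1-j>k/2$.

\textbf{Step 2.} We show that at level $t$ the chain vector $W_{12}\in\overline{\cS_j}$ has no components of spin greater than $A$.

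Since $\ell_1,\ell_2\ge\frac12$, we can choose $i\in\{j,j-1\}$ with $|\ell_1-\ell_2|\le i\le A-1$. Let $W''\in\overline{\cL_i}$ be the chain vector of type $(j_1,j_2)$. Suppose that it has nonzero components of spin greater than $j_1+j_2=A-1$. Among them take one with minimal $L_0$, and then with maximal spin. By \eqref{eq:A} it is singular, because the relation for $J^-_n$ has the factor $j_1+j_2-J^0_0$, which vanishes in spin $A-1$. This contradicts the irreducibility of $\cL_i$.

The components of $\Omega$ have spin at most $1$. So the components of \eqref{eq:product} in $\overline{K_i}$ have spin at most $A$. By Proposition~\ref{Prop:thr}, one projection of this vector is a nonzero multiple of $W_{12}$.

\textbf{Step 3.} We show that all components of $W_{12}$ lie in $\Lambda$.

They lie in $\Q(t)\Lambda$ by Lemma~\ref{Lem:unique}. Suppose that a component $w$ is not in $\Lambda$. Choose it with minimal $L_0$, and then with maximal spin. By \eqref{eq:V}--\eqref{eq:Obar}, all raising operators map $w$ into $\Lambda$. Let $a\ge1$ be minimal with $(t-k)^aw\in\Lambda$. The image of $(t-k)^aw$ in $X$ is a nonzero singular vector, and its weight differs from that of $v$. By Step 2 its spin is at most $A\le k/2$. This contradicts Step 1.

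\textbf{Step 4.} Each component of $W_{12}$ is thus a finite sum $\sum_uf_u(t)\,uv$ with $f_u\in R$. The vectors $\sum_uf_u(k)\,uv$ are the components of a chain vector in $\overline{\cS_j}$ at level $k$.

The chain vector $W_{43}$ also exists at level $k$. For $j\le B-1$ this follows from Propositions~\ref{Prop:bos} and~\ref{Prop:thr}. For $j=B$ we have $A=B$, and the argument above applies to it.

By Lemma~\ref{Lem:unique}, the pairing $\langle W_{43},uv\rangle$ is given at both levels by the same polynomial $P_u$. So a coefficient of the block equals $\sum f_u(t)P_u(t)\in R$ at level $t$, and $\sum f_u(k)P_u(k)$ at level $k$. Together with part (a) this proves (c).
\end{proof}

\section{$N=2$ blocks}\label{sec:N2}
The $N=2$ algebra has generators $L_n,J_n,G_r,\bG_r$. The current $J$ is primary, with $[J_m,J_n]=\frac c3m\delta_{m+n,0}$. The fields $G,\bG$ are primary of weight $\frac32$ and $J$-charges $1,-1$, and
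\[
\{G_r,\bG_s\}=2L_{r+s}+(r-s)J_{r+s}+\tfrac c3(r^2-\tfrac14)\delta_{r+s,0}.
\]
Put $c=3+6/\kappa$. In this section $\cN_{h,q}$ is the irreducible module with highest weight $L_0=h$, $J_0=q$.

Take four fields of $J$-charges $q_i$ with $\sum q_i=0$. Two of them are chiral ($h_i=q_i/2$, $\epsilon_i=0$) and two are antichiral ($h_i=-q_i/2$, $\epsilon_i=1$). For a polynomial $f(w)$ define $G[f]$ linearly by $G[w^{r+1/2}]=G_r$, and similarly for $\bG$. A chain vector $W_{12}$ is a nonzero solution of \eqref{eq:V} and
\begin{gather*}
J_nW=(q_2+\delta_{n,0}q_1)W\quad(n\ge0),\qquad G[f]W=\bG[g]W=0,\\
f\in w^{\epsilon_1}(w-1)^{\epsilon_2}\C[w],\qquad g\in w^{1-\epsilon_1}(w-1)^{1-\epsilon_2}\C[w].
\end{gather*}
The modules $\cN_{h,-q}$ and $\cN_{h,q}$ have a pairing, contravariant for the anti-involution which reverses all modes and changes the sign of $J$. The block is $\langle W_{43},z^{L_0-h_1-h_2}W_{12}\rangle$, normalized to have leading coefficient $1$.

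\begin{theorem}\label{Th:N2}
Put $\alpha_i=q_i+\epsilon_i$, $q=\alpha_1+\alpha_2-1$ and
\[
\Delta_i=h_i+\tfrac{\epsilon_i}2-\tfrac\kappa4\alpha_i(\alpha_i-2),\qquad \Delta=h+\hf+\tfrac\kappa4(1-q^2).
\]
Assume that $g_r=2h-2rq+\frac2\kappa(r^2-\frac14)\ne0$ for all $r\in\Z+\frac12$, and that $\mathrm F(\vec\Delta,\Delta;z)$ exists. Then the block of $\cN_{h,q}$ exists, is unique, and equals
\[
z^{\kappa\alpha_1\alpha_2/2+\epsilon_1\epsilon_2}\,(1-z)^{\kappa\alpha_2\alpha_3/2+\epsilon_2\epsilon_3}\;\mathrm F(\vec\Delta,\Delta;z).
\]
\end{theorem}
For $\epsilon_1=\epsilon_2=0$ and $q_1=q_2=-q_3=-q_4$ this is \cite[(3.7)]{LSWY}, up to charge conjugation.

\begin{proof}
\textbf{Step 1.} Use a single ghost pair $b,\psi$. Now $\omega_n$ has ghost charge $n$ and weight $(n^2-1)/2$. Let $Y=\mathbb L_\Delta\otimes\pi$, where $\pi$ is the Fock module for $[a_m,a_n]=\frac2\kappa m\delta_{m+n,0}$ with $a_0=q$ and
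\[
L_n=\tfrac\kappa4\sum_m:\!a_{n-m}a_m\!:-\,\tfrac\kappa2na_n-\tfrac\kappa4\delta_{n,0}.
\]
Put $J_n=a_n+\sum_r:\!b_{n-r}\psi_r\!:$ and $G_r=b_r$. The central terms $-m^2$ and $m^2$ in $[L_m,J_{-m}]$ cancel, and the central charge is $c_\kappa+(1-6\kappa)-11=c$. The proofs of Lemma~\ref{Lem:rigid} and Proposition~\ref{Prop:ext} apply with one ghost pair, the form being replaced by the pairing between $q$ and $-q$. Formula \eqref{eq:descent} becomes $\bG_rG_{-r}v_{-n}=g_rv_{-n}$. As in Proposition~\ref{Prop:sub}(b), we get $Y\otimes\F\simeq\cN_{h,q}$.

\textbf{Step 2.} Let $W'$ be the Virasoro chain vector of type $(\Delta_1,\Delta_2)$, and put
\[
W=W'\otimes\exp\Big(\frac{\kappa\alpha_2}2\sum_{n>0}\frac{a_{-n}}n\Big)|q\rangle\otimes\Big(\sum_r\psi_r\Big)^{\epsilon_2}\,b_{-1/2}^{1-\epsilon_1}\,\omega_0 .
\]
The last two factors satisfy \eqref{eq:V} with weights $\frac\kappa4\alpha_i(\alpha_i-2)$ and $-\epsilon_i/2$. The relations for $L$, $J$ and $G$ follow as in Lemma~\ref{Lem:Omega}. Therefore $\{G[f],\bG[g]\}$ acts on $W$ by the sum of the values of
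\[
(2h_i+q_i)f'g+(2h_i-q_i)fg'
\]
at $w=0$ for $i=1$ and at $w=1$ for $i=2$. Both values are zero, so $\bG[g]W$ is killed by all $G[f]$. Its lowest component is then killed by $b_r$ for $r>\epsilon_1+\epsilon_2-1$, but has ghost charge $\epsilon_1+\epsilon_2$. Hence $\bG[g]W=0$.

\textbf{Step 3.} If $\epsilon_1\ne\epsilon_2$, uniqueness follows as in Lemma~\ref{Lem:unique}. If $\epsilon_1=\epsilon_2$, the basis used there has to include one more odd element $S$, which is $\bG_{1/2}$ or $G_{1/2}$. A solution is then determined by the coefficients of $v$ in $W$ and in $SW$. The first of them vanishes, since $q_1+q_2\ne q$.

Finally, pair $W$ with the analogous vector $W_{43}$. The Heisenberg factors give
\[
z^{\kappa\alpha_1\alpha_2/2}(1-z)^{\kappa\alpha_2\alpha_3/2}.
\]
The ghost factors give the two-point function of $\psi$ at the two antichiral points, which is $\pm z^{\epsilon_1\epsilon_2}(1-z)^{\epsilon_2\epsilon_3}$.
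\end{proof}

\appendix
\section{Bosonic chain vectors}\label{app}
\begin{proof}[Proof of Proposition~\ref{Prop:bos}]
The left sides of \eqref{eq:V}, or of \eqref{eq:A}, span a subalgebra complementary to the lower Borel subalgebra. The right sides define a character of it. So the relations have a unique normalized solution in the dual of the Verma module. A chain vector exists if and only if this functional vanishes on the maximal submodule. This gives (a).

In (b) the maximal submodule is generated by the singular vector $(J^-_0)^{2j+1}v$ and, in the integer case, by $(J^+_{-1})^{k-2j}v$. By the argument of Lemma~\ref{Lem:unique}, it is enough to test the functional on these vectors. Write $E(u)=\langle v,uW\rangle$. Relations \eqref{eq:A} give
\begin{equation}\label{eq:products}
E\big((J^+_0)^n\big)=\prod_{i=0}^{n-1}(j-i+j_2-j_1),\qquad E\big((J^-_1)^n\big)=\prod_{i=0}^{n-1}(j_1+j_2-j-i),
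\end{equation}
and (b) follows.

For (c), let $n\ge1$. The operator $[L_n-L_0,J^a_m]=-m(J^a_{m+n}-J^a_m)$ kills $W$ for $m\ge0$. So $(L_n-L_0)W$ again satisfies \eqref{eq:A}, and hence is a multiple of $W$. With $a=j-j_1$ we compute
\begin{gather*}
\sum_{m=0}^nE(J^0_mJ^0_{n-m})=2ja+(n-1)a^2,\qquad \sum_{m=0}^nE(J^-_mJ^+_{n-m})=n(j_2+a+1)(j_2-a),\\
\sum_{m=0}^nE(J^+_mJ^-_{n-m})=n(j_2-a+1)(j_2+a)+2a .
\end{gather*}
By the Sugawara formula, $\kappa E(L_n)$ is the first sum plus half of the other two. It equals $j(j+1)+nj_2(j_2+1)-j_1(j_1+1)$, as required.
\end{proof}

\end{document}
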